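# A short proof of the Carbonaro–Dragičević bilinear embedding, with the best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the dimension-free bilinear embedding on weighted manifolds with Bakry–Émery curvature bounded below. It consists of one calculus lemma and one integration by parts in $L^2$. It lowers the constant from $3(p^*-1)$ to $(p^*-1)/2$, which is optimal. As a consequence, the shifted Riesz transform has $L^p$ norm at most $2(p^*-1)$ for every admissible shift.

## 1. Introduction

Let $(M,g)$ be a complete connected Riemannian manifold, let $\varphi\in C^\infty(M)$, and put $d\mu=e^{-\varphi}d\mathrm{vol}$. All norms and adjoints refer to $\mu$. Throughout we assume that
$$\mathrm{Ric}_\varphi:=\mathrm{Ric}+\nabla^2\varphi\ge -a^2g .$$
Let $L=d^*d$ on functions and $\vec L=dd^*+d^*d$ on one-forms, and put
$$A=(a^2+L)^{1/2},\qquad \vec A=(a^2+\vec L)^{1/2}.$$
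On $M\times[0,\infty)$ we write $\nabla$ for the covariant derivative along $M$, and $\overline\nabla=(\nabla,\partial_t)$. For $1<p<\infty$ let $q=p/(p-1)$ and $p^*=\max\{p,q\}$.

**Theorem 1.** *Let $f\in C_c^\infty(M)$ and $\omega\in C_c^\infty(T^*M)$, and put $u=e^{-tA}f$ and $v=e^{-t\vec A}\omega$. For $1<p<\infty$,*
$$\int_0^\infty\!\!\int_M|\overline\nabla u|\,|\overline\nabla v|\,d\mu\;t\,dt\le\frac{p^*-1}{2}\,\|f\|_p\|\omega\|_q .$$

Let $\mathcal R=dA^{-1}$ be the Riesz transform, defined to be zero on $\ker A$.

**Corollary 2.** *For $1<p<\infty$ and $f\in L^2\cap L^p$, we have $\|\mathcal Rf\|_p\le2(p^*-1)\|f\|_p$. Thus $\mathcal R$ extends to $L^p$ with this bound.*

### Previous results

Bakry [1] proved that $\mathcal R$ is bounded on $L^p$. Carbonaro and Dragičević [9] proved Theorem 1 with the constant $3(p^*-1)$, and deduced the bound $12(p^*-1)$ for $\mathcal R$. They used the Bellman function of Nazarov and Treil [15] and the scheme of Dragičević and Volberg [13]. The later embedding theorems in [14, 17] follow the same scheme.

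There are also probabilistic proofs of the Riesz transform estimate, based on X.-D. Li's stochastic representation. Bañuelos and Osękowski [4] obtained $2(p^*-1)$ for $a=0$. For $a>0$ they obtained $3\sqrt6\,(p^*-1)$, and asymptotically $2\sqrt2\,p$ as $p\to\infty$. Proofs by sparse domination, which also give weighted estimates, are in [11, 12].

For $\varphi=0$ and $1<p\le2$, boundedness of the Riesz transform was recently proved without curvature assumptions [10]. That result does not cover $p>2$ or the bilinear embedding.

### What is new

The main contribution is the proof of Theorem 1, given in full in Sections 2–4. It replaces the technical steps of [9] as follows.

| In [9] | Here |
|---|---|
| A piecewise function, with its Hessian estimate taken from [13] | One smooth function, whose Hessian is computed in one line |
| Mollification in $\mathbb R^{n+1}$, new estimates for the mollified function, and a computation in normal coordinates | The chain rule for two scalar functions |
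| The weighted Laplacian comparison theorem, used weakly across the cut locus | A Lipschitz cutoff |
| Semigroup domination, subordination, and $L^r$ analyticity of both semigroups | The spectral theorem and one Green identity |

To my knowledge, the optimal constant in Theorem 1 and the constant in Corollary 2 for $a>0$ are also new. Section 5 proves the corollary and Section 6 proves optimality. Neither section is used in the proof of Theorem 1.

Our special function is a partial Legendre transform of Burkholder's function $(x+y)^{p-1}(y-(p-1)x)/p$; see [8]. Sharp dual functions for Burkholder's inequality were found by Bañuelos and Osękowski [3] and by Bañuelos, Gałązka and Osękowski [2]; see also the discussion in [5]. I claim no novelty for the existence of such a function. The point is that the form (1) below makes its verification very short. The regularization $(|u|^2+\varepsilon^2)^{1/2}$ comes from the usual proof of Kato's inequality, and the cutoff argument goes back to Gaffney.

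### Background used

Besides the spectral theorem and interior elliptic regularity, the proof uses two standard facts [1, 16].

* **Essential self-adjointness.** On a complete manifold, $L$ and $\vec L$ are essentially self-adjoint on smooth compactly supported sections.
* **The Bochner–Weitzenböck formula.** $\vec L=\nabla^*\nabla+\mathrm{Ric}_\varphi$.

Complex-valued data are allowed, with all inner products replaced by their real parts.

## 2. A calculus lemma

For $p\ge2$ and $x,z>0$, define
$$B(x,z)=\max_{s>0}\Big[(s-x)z+xs^{p-1}-\frac{s^p}{p}\Big].\tag{1}$$

**Lemma 3.** *The function $B$ is smooth and positive on $(0,\infty)^2$. At each point there is $\tau>0$ such that, for all real $\alpha,\beta$,*
$$B_x=\tau x,\qquad B_z\ge \frac z\tau,\qquad B_{xx}\alpha^2+2B_{xz}\alpha\beta+B_{zz}\beta^2\ge\tau\alpha^2+\frac{\beta^2}\tau.\tag{2}$$
*Moreover,*
$$pq\,B(x,z)\le\frac{(px)^p}{p}+\frac{(pz)^q}{q}.\tag{3}$$

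*Proof.* The $s$-derivative of the bracket in (1) vanishes exactly when
$$z=s^{p-2}\big(s-(p-1)x\big).\tag{4}$$
The right side of (4) is nonpositive for $s\le(p-1)x$. For $s>(p-1)x$ it increases from $0$ to $\infty$, with derivative
$$\sigma=\tau\Big(1-\frac{(p-2)x}{s}\Big)\in(0,\tau],\qquad\text{where }\tau=(p-1)s^{p-2}.$$
So the maximum is attained at the unique root $s=s(x,z)$ of (4). By the implicit function theorem $s$ is smooth, with $s_x=\tau/\sigma$ and $s_z=1/\sigma$. Testing (1) with the value $x$ in place of $s$ gives $B\ge x^p/q>0$.

Since the bracket is stationary at the maximum, (4) gives
$$B_x=s^{p-1}-z=\tau x,\qquad B_z=s-x\ge z/\tau.$$
Hence $B_{xx}=\tau^2/\sigma$, $B_{xz}=\tau/\sigma-1$ and $B_{zz}=1/\sigma$. The quadratic form in (2) is therefore
$$\frac{(\tau\alpha+\beta)^2}{\sigma}-2\alpha\beta\ \ge\ \frac{(\tau\alpha+\beta)^2}{\tau}-2\alpha\beta=\tau\alpha^2+\frac{\beta^2}{\tau}.$$

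For (3), put $X=px$, $Y=q(s-x)$ and $Z=pz$. Then $s=X/p+Y/q$. Since $p+q=pq$, we have $pq\,B=YZ-s^{p-1}(Y-X)$. Next,
$$\Big(\frac Xp+\frac Yq\Big)^{p-1}(Y-X)-\frac{Y^p-X^p}{p}=\int_Y^X r\Big[r^{p-2}-\Big(\frac rp+\frac Yq\Big)^{p-2}\Big]dr\ \ge0 .$$
The identity holds because both sides vanish at $X=Y$ and have the same $X$-derivative. The integral is nonnegative because its integrand is $\ge0$ for $r\ge Y$ and $\le0$ for $r\le Y$. By Young's inequality,
$$pq\,B\le \frac{X^p}{p}+YZ-\frac{Y^p}{p}\le\frac{X^p}p+\frac{Z^q}q.\qquad\square$$

## 3. A Green identity

Let $D=\partial_t^2-L$, the weighted Laplacian of $M\times[0,\infty)$.

**Lemma 4.** *Let $b\ge0$ be smooth on $M\times[0,\infty)$, with $Db\ge0$ and $\sup_t\int_M(b+|\nabla b|)\,d\mu<\infty$. Then for every $r>0$,*
$$\int_Mb(\cdot,r)\,d\mu+\int_0^\infty\!\!\int_M\min\{t,r\}\,Db\;d\mu\,dt=\int_Mb(\cdot,0)\,d\mu .$$

*Proof.* Fix $o\in M$ and let $\chi_k=(1-\operatorname{dist}(o,\cdot)/k)_+$. These Lipschitz functions have compact support by completeness. They increase to $1$ and satisfy $|\nabla\chi_k|\le1/k$. Put $m_k(t)=\int_M\chi_k\,b(\cdot,t)\,d\mu$. Then, uniformly in $t$,
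$$m_k''=\int_M\chi_k\,Db\,d\mu+\int_M\langle\nabla\chi_k,\nabla b\rangle\,d\mu=\int_M\chi_k\,Db\,d\mu+O(1/k).$$
For $T>r$, integration by parts in $t$ gives
$$m_k(r)+\int_0^T\Big(\min\{t,r\}-\frac{rt}{T}\Big)m_k''(t)\,dt=\Big(1-\frac rT\Big)m_k(0)+\frac rT\,m_k(T).$$
The kernel is nonnegative and increases with $T$. Let $k\to\infty$ and then $T\to\infty$, using monotone convergence. The last term disappears because $\int_Mb(\cdot,T)\,d\mu$ is bounded. $\square$

## 4. Proof of Theorem 1

**Step 1: properties shared by $u$ and $v$.** Let $w$ be $u$ or $v$, and let $H$ be $a^2+L$ or $a^2+\vec L$ accordingly. Write $w_t=w(\cdot,t)=e^{-t\sqrt H}w_0$. In both cases $H=\nabla^*\nabla+V$ with $V\ge0$. This is the only use of the curvature assumption.

Since $w_0$ lies in the domain of every power of $H$, the spectral theorem and elliptic regularity show that $w$ is smooth on $M\times[0,\infty)$. As $\partial_t^2w=Hw$, the product rule gives
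$$\tfrac12D|w|^2=|\overline\nabla w|^2+\langle Vw,w\rangle\ge|\overline\nabla w|^2.\tag{5}$$

The inequality $\|\nabla\eta\|_2\le\|\sqrt H\eta\|_2$ holds for $\eta\in C_c^\infty$. By essential self-adjointness it holds on the whole domain of $H$. Thus
$$\|w_t\|_2\le\|w_0\|_2,\qquad\|\nabla w_t\|_2\le\|\sqrt H\,w_0\|_2.\tag{6}$$

Finally, $w$ is bounded. To see this, choose a smooth convex function $\Phi\ge0$ with $0\le\Phi'\le1$ that vanishes exactly on $(-\infty,\|w_0\|_\infty^2]$. By (5) and (6), Lemma 4 applies to $\Phi(|w|^2)$. This function vanishes at $t=0$, so by the lemma it vanishes everywhere.

From now on we use only these properties, which are symmetric in $u$ and $v$. Interchanging $(u,p)$ and $(v,q)$ if necessary, we may assume that $p\ge2$. By homogeneity we may assume that $\|f\|_p=\|\omega\|_q=1/p$.

**Step 2: a pointwise inequality.** For $\varepsilon>0$ define the smooth functions
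$$x=\sqrt{|u|^2+\varepsilon^2},\qquad z=\sqrt{|v|^2+\varepsilon^2},\qquad b=B(x,z)-B(\varepsilon,\varepsilon).$$
We have $b\ge0$, because $B_x,B_z>0$. By (5),
$$x\,Dx+|\overline\nabla x|^2\ge|\overline\nabla u|^2,\qquad z\,Dz+|\overline\nabla z|^2\ge|\overline\nabla v|^2 .$$
The Cauchy–Schwarz inequality gives $|\overline\nabla z|\le|\overline\nabla v|$, so $Dz\ge0$. By the chain rule and (2),
$$\begin{aligned}
Db&=B_x\,Dx+B_z\,Dz+B_{xx}|\overline\nabla x|^2+2B_{xz}\langle\overline\nabla x,\overline\nabla z\rangle+B_{zz}|\overline\nabla z|^2\\
&\ge\tau\big(x\,Dx+|\overline\nabla x|^2\big)+\tau^{-1}\big(z\,Dz+|\overline\nabla z|^2\big)\\
&\ge\tau|\overline\nabla u|^2+\tau^{-1}|\overline\nabla v|^2\ \ge\ 2|\overline\nabla u|\,|\overline\nabla v|.
\end{aligned}$$

**Step 3: integration.** We can write $b=\Psi(|u|^2,|v|^2)$, where $\Psi$ is smooth on the closed quadrant $[0,\infty)^2$ and $\Psi(0,0)=0$. Since $u$ and $v$ are bounded, there is a constant $C=C(\varepsilon,p,f,\omega)$ such that
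$$b+|\nabla b|\le C\big(|u|^2+|v|^2+|u||\nabla u|+|v||\nabla v|\big).$$
By (6), Lemma 4 applies to $b$. Drop the first term in that lemma and let $r\to\infty$.

The function $b(\cdot,0)$ vanishes outside the compact set $S=\operatorname{supp}f\cup\operatorname{supp}\omega$, and $b\le B(x,z)$. So Step 2 and (3) give
$$2\int_0^\infty\!\!\int_M|\overline\nabla u||\overline\nabla v|\,d\mu\,t\,dt\le\int_Sb(\cdot,0)\,d\mu\le\frac1{pq}\int_S\Big[\frac{(px)^p}{p}+\frac{(pz)^q}{q}\Big]_{t=0}d\mu .$$
As $\varepsilon\to0$, the right side tends to
$$\frac1{pq}\Big(\frac1p+\frac1q\Big)=\frac{p-1}{p^2}=(p-1)\|f\|_p\|\omega\|_q.$$
This proves Theorem 1. $\square$

## 5. Proof of Corollary 2

This is Bakry's duality argument [1], included for completeness. Since $\|dh\|_2\le\|Ah\|_2$ on the domain of $A$, the rules $\mathcal RAh=dh$ and $\mathcal R|_{\ker A}=0$ define a contraction on $L^2$.

Put $J=(1+A^2)^{-1}$ and $\vec J=(1+\vec A^2)^{-1}$. Let $h$ be in the domain of $A$ and let $\eta\in C_c^\infty(T^*M)$. The identity $d^*\vec L\eta=Ld^*\eta$ gives, for the $L^2$ pairing,
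$$\langle dJh,(1+\vec A^2)\eta\rangle=\langle Jh,(1+A^2)d^*\eta\rangle=\langle dh,\eta\rangle .$$
By essential self-adjointness, $dJh=\vec J\,dh$. Thus $\mathcal RJ=\vec J\mathcal R$ on the range of $A$. Both sides vanish on $\ker A$, so they agree on $L^2$. Polynomial approximation gives $\mathcal R\psi(A)=\psi(\vec A)\mathcal R$ for every continuous $\psi$ on $[0,\infty)$ that vanishes at infinity.

Let $f,\omega,u,v$ be as in Theorem 1. Then $e^{-t\vec A}\mathcal Rf=\mathcal Re^{-tA}f\to0$ as $t\to\infty$, so $\mathcal Rf\perp\ker\vec A$. Also $\vec Ae^{-t\vec A}\mathcal Rf=du_t$. Since $4\int_0^\infty\lambda^2e^{-2t\lambda}\,t\,dt=1$ for $\lambda>0$, the spectral theorem yields
$$\langle\mathcal Rf,\omega\rangle=4\int_0^\infty\big\langle\vec Ae^{-t\vec A}\mathcal Rf,\ \vec Ae^{-t\vec A}\omega\big\rangle\,t\,dt=-4\int_0^\infty\langle du_t,\partial_tv_t\rangle\,t\,dt .$$
By Theorem 1, this is at most $2(p^*-1)\|f\|_p\|\omega\|_q$ in absolute value. Duality and the density of $C_c^\infty$ in $L^2\cap L^p$ finish the proof. $\square$

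## 6. The constant in Theorem 1 is optimal

**Proposition 5.** *Fix $1<p<\infty$. Suppose that the inequality of Theorem 1 holds with a constant $C$ on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$, with $a=0$ and normalized Lebesgue measure. Then $C\ge(p^*-1)/2$.*

*Proof.* We use Bourgain's lacunary substitution [6] and the following theorem of Burkholder [7]. The best constant $c$ in
$$\Big\|\sum_j\epsilon_jd_j\Big\|_p\le c\,\Big\|\sum_j d_j\Big\|_p,$$
over all finite real martingale difference sequences $(d_j)$ and all signs $\epsilon_j$, is $p^*-1$.

Fix signs $\epsilon_1,\dots,\epsilon_N$ and an integer $K\ge2$. Let $e_K(t)=\epsilon_j$ for $K^{-j-1/2}<t\le K^{-j+1/2}$, $1\le j\le N$, and let $e_K=0$ elsewhere. Take real trigonometric polynomials $f,h$, and put $\omega=h\,d\theta$. By Parseval's identity,
$$2\int_0^\infty\!\!\int_{\mathbb T}e_K(t)\langle\overline\nabla u,\overline\nabla v\rangle\,d\mu\,t\,dt=\sum_{\nu\ne0}m_K(\nu)\hat f(\nu)\overline{\hat h(\nu)},\tag{7}$$
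where one-forms are identified with functions and
$$m_K(\nu)=\int_0^\infty e_K\Big(\frac r{2|\nu|}\Big)re^{-r}\,dr .$$
By hypothesis, (7) is at most $2C\|f\|_p\|h\|_q$ in absolute value.

Now let $F,G$ be real trigonometric polynomials on $\mathbb T^N$, and take
$$f(\theta)=F(K\theta,\dots,K^N\theta),\qquad h(\theta)=G(K\theta,\dots,K^N\theta).$$
A frequency $n\in\mathbb Z^N$ whose last nonzero coordinate is $n_j$ becomes $\nu=\sum_in_iK^i\sim n_jK^j$. Hence $m_K(\nu)\to\epsilon_j$ as $K\to\infty$, by dominated convergence. Distinct frequencies remain distinct for large $K$.

For every continuous $\Theta$ on $\mathbb T^N$, the mean of $\Theta(K\theta,\dots,K^N\theta)$ tends to the mean of $\Theta$, since this holds for trigonometric polynomials. In particular $\|f\|_p\to\|F\|_p$ and $\|h\|_q\to\|G\|_q$. Passing to the limit in (7), we obtain
$$\Big|\sum_{j=1}^N\epsilon_j\big\langle(E_j-E_{j-1})F,G\big\rangle\Big|\le2C\|F\|_p\|G\|_q ,$$
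where $E_j$ is conditional expectation given the first $j$ coordinates. By density this holds for all real $F\in L^p$ and $G\in L^q$. Every real martingale difference sequence of length $N$ can be realized in distribution on this filtration. So Burkholder's theorem gives $2C\ge p^*-1$. $\square$

No optimality is claimed for Corollary 2.
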